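\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Imag}{Im}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}

\title[Self-shrinkers of arbitrary topology]{Hamiltonian self-shrinkers with cusps\\ of arbitrary topology}
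\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\geq3$, we prove that every exact Lagrangian immersion of a closed
manifold into $\C^n$ is a uniform limit of self-shrinkers for the
Hamiltonian gradient flow of volume that are smooth outside finitely many
spiral cusps. Their regular parts are complete and have finite volume, and
the shrinker equation holds weakly across the cusps. Consequently, a closed
manifold carries such a self-shrinker exactly when its complexified tangent
bundle is trivial. This includes every closed orientable three-manifold.
\end{abstract}

\maketitle

\section{Introduction}

This note determines the topology of compact self-shrinkers with cusps for
the Hamiltonian gradient flow of volume, in every dimension $n\geq3$. It also
shows that they are dense among exact Lagrangian immersions. The flow is
\begin{equation}\label{eq:flow}
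\partial_tF=J\nabla_g\divg_g(JH);
\end{equation}
see Chen and Warren \cite{CW1}. Here $F$ is a Lagrangian immersion into
$\C^n$, $g$ is the induced metric, and $H=J\nabla_g\theta$ for a local
Lagrangian angle $\theta$. One calls $F$ a \emph{self-shrinker} with
constant $c>0$ if the right side of \eqref{eq:flow} equals $-cF^\perp$.
By \cite[Lemma 1]{CW2}, this holds precisely when there is a function
$\varphi$ with
\begin{equation}\label{eq:shrinker}
d\varphi=\ip{JF}{dF},\qquad \Delta_g\theta+c\varphi=0 .
\end{equation}
The first equation says that $F$ is exact, with Legendrian lift
$(F,\varphi)$.

Edwards et al.\ \cite{Edwards} found that the Bernoulli lemniscate is a
self-shrinker for $n=1$. Chen and Warren \cite{CW2} proved the same for the
Whitney spheres, for suitably scaled products of them, and for a family of
tori in $\C^2$. They conjectured that closed orientable surfaces of all
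genera occur. Their examples are explicit, and each is diffeomorphic to a
product of spheres. We study the corresponding existence problem in higher
dimensions, allowing finitely many singular points of one type.

Let $M$ be a closed connected $n$-manifold. A \emph{self-shrinker with
cusps} is a continuous map $F\colon M\to\C^n$ that is a smooth self-shrinking
immersion outside a finite set $Z$ and behaves as follows at each point of
$Z$. In some chart $y$ centred at the point, write $y=e^{-\sigma}x$ with
$x\in\Sph$. Then there are $a(\sigma)\in\C^n$, $r(\sigma)>0$ and
$U(\sigma)\in U(n)$ such that
\begin{equation}\label{eq:cusp}
r(\sigma)^{-1}U(\sigma)^{-1}\bigl(F(\sigma+s,x)-a(\sigma)\bigr)
\longrightarrow e^{is}x
\quad\text{in }C^2_{\mathrm{loc}}(\R\times\Sph)
\end{equation}
as $\sigma\to\infty$. Thus $F$ spirals into a point along ever smaller
copies of the Hamiltonian stationary submanifold $\mathbb{S}^1\cdot\Sph$.

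\begin{theorem}[Density of self-shrinkers]\label{thm:main}
Let $n\geq3$ and $c>0$, and let $F_0\colon M\to\C^n$ be an exact Lagrangian
immersion. There are self-shrinkers with cusps $F_j\colon M\to\C^n$, all
with constant $c$, such that:
\begin{enumerate}
\item $F_j\to F_0$ uniformly. Also $|dF_j-dF_0|\to0$ uniformly outside
disjoint balls about the cusps whose total volume, measured by $F_0$, tends
to zero.
\item The regular part of $F_j$ is complete and has finite volume. At each
cusp, as $\sigma\to\infty$,
\begin{equation}\label{eq:rates}
r\asymp\sigma^{-1/2}(\log\sigma)^{-1/4},\qquad
\varphi\asymp(\log\sigma)^{1/2}.
\end{equation}
In particular, the Legendrian lift of the regular part is proper.
\end{enumerate}
\end{theorem}

No symmetry or smallness is required of $F_0$, and its domain is not
changed. The cusps do not contribute source terms to the equation.

\begin{corollary}\label{cor:weak}
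Each $F=F_j$ in Theorem~\ref{thm:main} is a weak self-shrinker on all of
$M$: for $h\in C^\infty(\C^n)$,
\begin{equation}\label{eq:weak}
\int_M\divg_g(JDh)\,dV_g=-c\int_Mh\,\varphi\,dV_g .
\end{equation}
After reparametrization, $(1-4ct)^{1/4}F$ solves \eqref{eq:flow} on
$M\setminus Z$ for $t<1/(4c)$, and it satisfies
$\frac d{dt}\operatorname{Vol}=-\int|\divg_g(JH)|^2\,dV_g$.
\end{corollary}

Combined with the Gromov--Lees theorem, Theorem~\ref{thm:main} gives a
complete list of topological types.

\begin{theorem}\label{thm:topology}
A closed connected manifold $M$ of dimension $n\geq3$ carries a
self-shrinker with cusps if and only if $TM\otimes\C$ is trivial. In that
case, for each $c>0$, the self-shrinkers with cusps and constant $c$ are
dense in $C^0(M,\C^n)$. In particular, every closed orientable
three-manifold occurs, and for each $n\geq4$ every finitely presented group
occurs as a fundamental group.
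\end{theorem}

To prove Theorem~\ref{thm:main}, we translate the lift of $F_0$ vertically
until $\Delta_g\theta+c\varphi$ is negative. We then attach many thin spiral
ends, each of which carries away a small flux of $\nabla_g\theta$. Together
these fluxes cancel the error. Along each end the height $\varphi$ tends to
infinity, and \eqref{eq:shrinker} forces the radius to behave like
$\exp(-c\varphi^2/(2n(n-2)))$. The end therefore closes up to a point.

The model for the attaching neck is one of the Hamiltonian stationary
``spiraloids'' of Anciaux, Castro and Romon \cite[Corollary~1]{ACR}. The
Jacobi operator of $\mathbb{S}^1\cdot\Sph$ is computed by Joyce, Lee and
Schoen \cite{JLS}. Attaching thin periodic ends is an idea from constant
scalar and mean curvature problems; see Schoen \cite{Schoen} and Mazzeo,
Pacard and Pollack \cite{MPP}. Replacing a distributed term by many small
defects is familiar from homogenization \cite{CM}. Butscher \cite{Butscher}
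used gluing, with different necks, to construct contact stationary
Legendrians in spheres.

The cusps are essential to the argument, and the curvature is unbounded
near them. We obtain no smooth closed examples, and the method does not
apply to $n=2$, the case conjectured in \cite{CW2}.

\begin{question}
For which closed manifolds of dimension $n\geq3$ can $Z$ be taken empty?
\end{question}

Section~\ref{sec:proof} contains the construction.
Section~\ref{sec:consequences} proves Corollary~\ref{cor:weak} and
Theorem~\ref{thm:topology}.

\section{Construction of the self-shrinkers}\label{sec:proof}

From now on $n\geq3$. The Heisenberg group $\C^n\times\R$ has the contact
form $\alpha=d\varphi-\ip{Jz}{dz}$ and the similarities $k=(a,b,r,U)$,
\[
k(z,\varphi)=\bigl(a+rUz,\ b+r^2\varphi+r\ip{Ja}{Uz}\bigr),
\qquad k^*\alpha=r^2\alpha .
\]
We call $k$ an isometry if $r=1$. The \emph{graph} of a function $f$ on a
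domain in $\R^n$ is the Legendrian $(y+iDf,\ y\cdot Df-2f)$. For any
Legendrian we put $\cE=\Delta_g\theta+c\varphi$.

A Legendrian variation with velocity $V$ has \emph{potential}
$u=-\alpha(V)/2$, and its normal velocity in $\C^n$ is $J\nabla u$. Let
$A(X,Y,Z)=\ip{D_XY}{JZ}$. Under this normal variation, $\theta$ changes by
$\Delta u$ and $g$ changes by $-2A(\cdot,\cdot,\nabla u)$. If
$\Delta\theta=0$, the linearization of $\Delta\theta$ is therefore the
formally self-adjoint operator
\begin{equation}\label{eq:jacobi}
\cL u=\Delta^2u+\divg\bigl(2A(\nabla\theta,\nabla u,\cdot)
-\ip{\nabla\theta}{\nabla u}\nabla\theta\bigr),
\end{equation}
regardless of the parametrization.

Estimates written with $O(\cdot)$ include derivatives. They are taken in
H\"older norms on unit pieces of a cylinder, or on dyadic annuli rescaled to
unit size. We use $C^{4,1/2}$ for potentials, $C^{4-j,1/2}$ for their $j$th
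derivatives, and $C^{0,1/2}$ for errors in the equation.

\subsection{The coil}\label{subsec:coil}

The \emph{coil} is the Legendrian $(\sigma,x)\mapsto(e^{i\sigma}x,\sigma)$
on $\R\times\Sph$. It has the product metric, $d\theta=n\,d\sigma$ and
$A(\partial_\sigma,\cdot,\cdot)=g$. Writing $\partial=\partial_\sigma$, we get
$\cL=\Delta^2+2n\Delta-n^2\partial^2$. Let $u_{(\ell)}$ denote the component
of $u$ in spherical harmonics of degree $\ell$. In degrees $0,1,2$, the
operator $\cL$ equals
\begin{equation}\label{eq:factors}
\bigl(\partial^2-n(n-2)\bigr)\partial^2,\qquad
(\partial^2-n^2+1)(\partial^2+1),\qquad
\bigl(\partial^2-n(n+2)\bigr)\partial^2 .
\end{equation}
For $\ell\geq3$ we have $\mu=\ell(\ell+n-2)>2n$, and $\cL$ multiplies
$e^{it\sigma}$ by $(t^2+\mu)(t^2+\mu-2n)+n^2t^2>0$.

The centre, radius and direction of a cusp vary along its length. We build
this into the parametrization. A \emph{control} is a function
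\[
\xi(\sigma,x)=\lambda(\sigma)+\ip{\nu(\sigma)}x+\ip x{B(\sigma)x},
\]
where $\lambda\in\R$, $\nu\in\R^n$, and $B$ is real, symmetric and
trace-free. It moves a frame $k(\sigma)$ by the left-invariant system
\begin{equation}\label{eq:frame}
r'=\lambda r,\qquad U'=iU(I+B),\qquad a'=rU\nu,\qquad
b'=r^2+\ip{Ja}{a'} .
\end{equation}
For $\xi=0$, one solution is the screw motion
$k^0(\sigma)=(0,\sigma,1,e^{i\sigma}I)$, which preserves the coil.

The Legendrian neighbourhood theorem, applied equivariantly, gives an
$O(n)$-equivariant chart $k^0(\sigma)\psi(x,u,p,p_x)$ about the coil in
which $\alpha=-2(du-p\,d\sigma-p_x\cdot dx)$. For a small function $u$ and a
small control $\xi$, consider
\begin{equation}\label{eq:modulated}
(\sigma,x)\longmapsto k(\sigma)\,\psi(x,u,p,\nabla_xu).
\end{equation}
Write $\psi=(z,\phi)$. By \eqref{eq:frame}, the pullback of $\alpha$ under
\eqref{eq:modulated} is
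\[
r^2\bigl(2p-2\partial u+2\lambda\phi+2\ip{J\nu}z-\ip z{Bz}\bigr)\,d\sigma .
\]
We define $p$ by setting this equal to zero. The implicit function theorem
makes $p$ a smooth function of $(x,u,\nabla u,\lambda,\nu,B)$, and
\eqref{eq:modulated} is then a Legendrian immersion. By left invariance,
\[
E(u,\xi):=r^2\Delta_g\theta
\]
is a smooth, autonomous, $O(n)$-equivariant differential operator. It has
order four in $u$ and at most three in $\xi$, and $E(0,0)=0$.

Its linearization at zero is $\cL(u+h)$, where $h$ is the potential of the
variation of the frame. If $U$ varies by $ie^{i\sigma}G$, and $a,b$ vary by
$\dot a,\dot b$, then
\[
h=-\tfrac12\dot b+\ip{\Imag(e^{-i\sigma}\dot a)}x+\tfrac12\ip x{Gx}.
\]
Linearizing \eqref{eq:frame} gives $\dot b''=2\lambda$,
$\dot a'=e^{i\sigma}\nu$ and $G'=B$. Hence
\begin{equation}\label{eq:h}
\partial^2h_{(0)}=-\xi_{(0)},\qquad
(\partial^2+1)h_{(1)}=-\xi_{(1)},\qquad
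\partial h_{(2)}=\tfrac12\xi_{(2)} .
\end{equation}

\subsection{The spiral neck}\label{subsec:neck}

Consider $\gamma(s)x$, where $\gamma=\varrho e^{i\beta}$ is a plane curve
with $\gamma'=e^{i(\beta+\omega)}$. Up to a constant,
$\theta=n\beta+\omega$. Put $S=\sin\omega$ and $T=\varrho^{2-n}$. The
immersion is Hamiltonian stationary if $\varrho^{n-1}\theta'=n$, that is, if
\[
\varrho'=\cos\omega,\qquad \beta'=S/\varrho,\qquad
\omega'=n(T-S)/\varrho .
\]
This system conserves $\varrho^nS-n\varrho^2/2$. We take the solution with
\begin{equation}\label{eq:S}
S=\frac{n\varrho^2-n+2}{2\varrho^n},\qquad \varrho>1,\qquad
\frac\pi2<\omega<\pi .
\end{equation}
Then $T<S<1$. As $s$ runs through $\R$, the radius decreases from $\infty$
to $1$, and $\varrho-1$ decays like $\exp(-\sqrt{n(n-2)}\,s)$. The Legendrian
lift of this immersion is the \emph{neck} $N$. We rotate it so that
$\beta\to0$ as $s\to-\infty$. After a vertical translation, its \emph{coil
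end} is given for $\sigma\geq-1$ by \eqref{eq:modulated}, with $k=k^0$ and a
small, exponentially decaying function $u=u_N(\sigma)$.

At the other end, \eqref{eq:S} gives
$\beta=\frac n{2(n-2)}\varrho^{2-n}+O(\varrho^{-n})$. This \emph{planar end}
is therefore the graph of a radial function
\begin{equation}\label{eq:Gamma}
\Gamma=\Gamma_0+C_N+O(|y|^{2-n}),\qquad
\Gamma_0=\begin{cases}
\dfrac{n\,|y|^{4-n}}{2(n-2)(4-n)},&n\neq4,\\[2mm]
\log|y|,&n=4,
\end{cases}
\end{equation}
with $C_N$ constant. Note that $\Delta^2\Gamma_0=-n|\Sph|\,\delta_0$.

Fix a Legendrian neighbourhood chart for $N$ in which a function $w$ on $N$
replaces $\Gamma$ by $\Gamma+w$ on the planar end and $u_N$ by $u_N+w$ on
the coil end. Fix also a small $\delta>0$. Let $X$ and $Y$ be the weighted
$C^{4,1/2}$ and $C^{0,1/2}$ spaces of functions that are
$O(e^{-\delta\sigma})$ on the coil end and, respectively,
\[
O(|y|^{9/2-n})\qquad\text{and}\qquad O(|y|^{1/2-n})
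\]
on the planar end.

A smooth control $\varpi$ supported in $0<\sigma<1$ deforms the coil end of
$N$ through \eqref{eq:modulated}, with $k(0)$ fixed. Let $h_\varpi$ be the
potential of this variation. For $\sigma\geq1$ the deformation is a
similarity, so $\cL h_\varpi$ has compact support. By \eqref{eq:h}, there is
a finite-dimensional space $\cV$ of such controls for which the functions
$h_\varpi$, modulo $O(e^{-\delta\sigma})$, fill the space
\[
\cJ=\operatorname{span}\{1,\ \sigma,\ x_j\cos\sigma,\ x_j\sin\sigma,\
\ip x{Bx}\}.
\]

\begin{lemma}[Nondegeneracy of the neck]\label{lem:neck}
The map $X\oplus\cV\to Y$, $(w,\varpi)\mapsto\cL(w+h_\varpi)$, has a bounded
right inverse. It can be chosen bounded also when the H\"older exponent
$1/2$ is replaced by $1/4$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:neck}]
We use the theory of elliptic operators with conical and cylindrical ends
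\cite{LM,MP}. At weights that are not real parts of indicial roots, $\cL$ is
Fredholm, and its range is the annihilator of its kernel at the dual
weights. The decay rate of a solution improves until an indicial root is
reached, where a solution of the model operator splits off.

The roots at the planar end are those of $\Delta^2$, namely the integers
that are $\geq0$ or $\leq4-n$. Suppose, then, that $\cL v=0$, that
$v=O(|y|^{-1/2})$ and $v=O(e^{\delta\sigma})$ on the two ends, and that
$\int_Nv\,\cL h_\varpi=0$ for all $\varpi\in\cV$. It suffices to show $v=0$.
This gives a right inverse for the exponent $1/4$, and Schauder estimates
bound the same inverse for the exponent $1/2$.

On the planar end, the list of roots gives
\begin{equation}\label{eq:decay}
v=O(|y|^{\upsilon})\quad\text{for some }\upsilon\text{ with }n-4+2\upsilon<0 .
\end{equation}
On the coil end, $v=v^\infty+O(e^{-\delta\sigma})$, where $v^\infty$ is a
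Jacobi field of the coil with at most linear growth. By
\eqref{eq:factors}, such fields have degree at most two, and each harmonic
contributes a two-dimensional space of them. The skew boundary pairing in
Green's formula is nondegenerate on each of these spaces. Our hypothesis
says that $v^\infty$ pairs to zero with $\cJ$. Thus
$v^\infty=\ip x{Bx}$ for a constant trace-free $B$.

Consider a component $f(s)\Upsilon(x)$ of $v$, where $\Upsilon$ is a
spherical harmonic with eigenvalue $\mu$. It solves $\cL(f\Upsilon)=0$. For
unit vectors $e$ tangent to the spheres,
\[
\theta'=\frac{nT}\varrho,\quad
A(\partial_s,e,e)=\frac S\varrho,\quad
A(\partial_s,\partial_s,e)=0,\quad
A(\partial_s,\partial_s,\partial_s)=\frac{nT-(n-1)S}\varrho .
\]
Also $\varrho^4\Delta(\varrho^{-2})=(8-2n)(1-S^2)-2nS(S-T)$. Multiply
\eqref{eq:jacobi} by $f\Upsilon$ and integrate by parts. Then integrate the
cross term in $(\Delta f-\mu f/\varrho^2)^2$ by parts. The boundary terms
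vanish at the planar end by \eqref{eq:decay}. At the coil end each contains
a derivative of $f$ or of $\varrho$, and so they vanish there too. We obtain
\begin{align*}
0=\int_\R\Bigl\{(\Delta f)^2
&+\Bigl[2\mu+nT\bigl(2(n-1)S-nT\bigr)\Bigr]\frac{f'^2}{\varrho^2}\\
&+\mu\Bigl[\mu-2n+(4n-8)(1-S^2)+4nS(S-T)\Bigr]\frac{f^2}{\varrho^4}\Bigr\}
\varrho^{n-1}\,ds .
\end{align*}
Since $T<S<1$, this forces $f=0$ when $\mu\geq2n$. When $\mu=0$ it forces
$f$ to be constant, and hence zero.

It remains to treat $\Upsilon=x_1$. We use the Lagrangians foliated by
spheres of \cite{ACR}. Set $\mathfrak a=(f\gamma'-f'\gamma)/(\varrho S)$.
Then $f=\Imag(\bar\gamma\mathfrak a)$ and
$f'=\Imag(\bar\gamma'\mathfrak a)$, so $\mathfrak a'=\mathfrak b\gamma$ with
$\mathfrak b$ real. The immersions $\gamma x+t\mathfrak ae_1$ are
Lagrangian, and their normal velocity at $t=0$ is $J\nabla(fx_1)$. To first
order in $t$, their metric and angle are
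\[
(1+t\mathfrak b\varrho\cos\omega\,x_1)^2ds^2
+\varrho^2\bigl|dx+t\mathfrak b\nabla_{\Sph}x_1\,ds\bigr|^2,
\qquad \theta-t\mathfrak b\varrho Sx_1 .
\]
Put $\phi_1=\mathfrak b\varrho S$ and
$\phi_2=\varrho^{n-1}\phi_1'+n\phi_1\cot\omega$. The linearized equation
$\cL(fx_1)=0$ becomes
\[
\phi_2'=V\phi_1,\qquad
V=(n-1)\Bigl(\varrho^{n-3}+\frac n{\varrho S}\Bigr)>0 .
\]
Since $(\varrho^nS)'=n\varrho\cos\omega$, it follows that
\[
(\varrho^nS\,\phi_1\phi_2)'
=\varrho^nS\bigl(\varrho^{1-n}\phi_2^2+V\phi_1^2\bigr).
\]
Now $\phi_1=\Imag(\bar\gamma''\mathfrak a)-f''$. It decays exponentially on
the coil end and is $O(\varrho^{\upsilon-2})$ on the planar end, where
therefore $\varrho^nS\phi_1\phi_2=O(\varrho^{n-4+2\upsilon})$. The
nondecreasing function $\varrho^nS\phi_1\phi_2$ tends to zero at both ends,
so $\phi_1=0$ and $\mathfrak a$ is constant. As $f$ decays on the coil end,
$\mathfrak a=0$ and $f=0$.
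\end{proof}

\subsection{Attaching one cusp}\label{subsec:cusp}

Fix $C_0\geq1$ and let $d>0$ be small. The \emph{data} in this subsection
are a number $t\in[C_0^{-1},C_0]$, an isometry $k_*=(a_*,b_*,1,U_*)$ with
$|a_*|+|b_*|\leq C_0$, and a function $f$ on $B_{3d}\subset\R^n$ whose
$2$-jet vanishes at $0$, with
\begin{equation}\label{eq:data}
\|f\|_{C^{3,1/2}}+d\|f\|_{C^{4,1/2}}\leq C_0 .
\end{equation}
We shall attach a cusp to the sheet $k_*(\operatorname{graph}f)$. Put
\[
\eps=(td^n)^{\frac1{n-2}},\quad R=\frac d\eps,\quad
\eps_0=d^{\frac n{n-2}},\quad \eps_1=(\eps_0d)^{1/2},\quad
\tau=\sigma+\eps_0^{-2}.
\]
Then $\eps\asymp\eps_0$, $R\to\infty$ as $d\to0$, and
$\eps_0\leq\eps_1\leq\eps_0^{2/3}$. All estimates below are uniform in the
data.

Let $\Gamma_R=\Gamma-C_N$ if $n\neq4$, and $\Gamma_R=\Gamma-C_N-\log R$ if
$n=4$. Let $k(0)$ be the vertical translation that changes $\Gamma$ into
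$\Gamma_R$, followed by dilation by $\eps$ and then by $k_*$. In the units
of the neck, the sheet has potential
$\tilde f(y)=\eps^{-2}f(\eps y)=O(\eps|y|^3)$. We fix three cutoff functions:
\begin{itemize}
\item $\chi(\sigma)$ is $0$ for $\sigma\leq0$ and $1$ for $\sigma\geq1$;
\item $\zeta$ is supported in the planar end and is $1$ for large $|y|$;
\item $\eta$ is radial, is $1$ on $B_1$, and is supported in $B_2$.
\end{itemize}

The unknowns are $w\in X$, $\varpi\in\cV$ and a function $v$ on
$[0,\infty)\times\Sph$. They define a Legendrian $\Sigma$ as follows. Off the
coil end, and up to $|y|=3R$, deform $N$ by $w+\zeta\tilde f$ and apply
$k(0)$. On the coil end use \eqref{eq:frame} and \eqref{eq:modulated}, with
initial frame $k(0)$ and
\begin{equation}\label{eq:ansatz}
u=u_N+w+\chi v,\qquad \xi=\varpi+\chi\xi^v,\qquad
\xi^v=v_{(0)}+2v_{(1)}+2v_{(2)}-\frac m{n(n-2)},\qquad m=cr^2b .
\end{equation}
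The term containing $m$ will cancel the leading part of $c\varphi$. The
terms containing $v$ remove all but one of the imaginary roots in
\eqref{eq:factors}.

The remaining root, in degree two, requires one more constant. Take $v$ of
degree two and independent of $\sigma$. The expression
$D^2E(0,0)\bigl[(0,-\tfrac1{n(n-2)}),(v,2v)\bigr]$ is linear and
$O(n)$-equivariant in $v$. By Schur's lemma it equals $-n(n+2)\kappa_1v$ for
a real number $\kappa_1$ depending only on $n$ and the chart. Its value is
not needed. Fix
\begin{equation}\label{eq:q}
q\in(1,9/8),\qquad q\neq q_*:=\tfrac12n(n-2)\kappa_1 .
\end{equation}
For a constant $A_1$ chosen below, let $\cC$ be the set of $(w,\varpi,v)$
with
\begin{equation}\label{eq:ball}
\begin{gathered}
\|w\|_X+|\varpi|\leq A_1\eps_1,\qquad
\|v_{(2)}\|_{C^{4,1/2}}\leq\tau^{-q},\\
\|v-v_{(2)}\|_{C^{4,1/2}}+\|\partial v_{(2)}\|_{C^{3,1/2}}\leq\tau^{-5/4}.
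\end{gathered}
\end{equation}
The norms of $v$ are taken on $[\sigma,\sigma+1]\times\Sph$, for each
$\sigma\geq0$. The set $\cC$ is convex, and it is compact for locally
uniform convergence. We always take $d$ small in terms of $C_0$ and $A_1$.

\begin{lemma}[Motion of the frame]\label{lem:frame}
For every element of $\cC$, the frame exists for all $\sigma\geq0$, and
$b\to+\infty$. Moreover,
\[
r+|a-a_*|\leq C\eps,\qquad r^2(1+|b|)\asymp\tau^{-1},\qquad
1+b^2\asymp1+\log(\eps_0^2\tau),
\]
$m=O(\tau^{-1})$ and $m'=O(A_1\tau^{-4/3})$. For $\sigma_1\leq\sigma_2$,
\begin{equation}\label{eq:intm}
\int_{\sigma_1}^{\sigma_2}m\,d\sigma
=\frac{n(n-2)}2\log\frac{\tau_2}{\tau_1}
+O\Bigl(\log\bigl(2+\log\tfrac{\tau_2}{\tau_1}\bigr)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
On $[0,1]$ we have $r\asymp\eps$ and $|a-a_*|+|b-b_*|\leq C\eps$. Put
$\kappa=c/(n(n-2))$. Consider the maximal interval starting at $\sigma=1$ on
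which
\[
|a|<C_0+1,\qquad b>-C_0-1,\qquad r(1+|b|)<1 .
\]
There \eqref{eq:frame}, \eqref{eq:ansatz} and \eqref{eq:ball} give
\begin{equation}\label{eq:slow}
(\log r)'=-\kappa r^2b+O(\tau^{-5/4}),\qquad a'=O(r\tau^{-5/4}),\qquad
b'=r^2+O(r\tau^{-5/4}).
\end{equation}
Hence $(\log r+\kappa b^2/2)'=O(\tau^{-5/4})$. Since
$\int_0^\infty\tau^{-5/4}d\sigma=4\eps_0^{1/2}$, we get
\[
r\asymp\eps e^{-\kappa b^2/2}.
\]
It follows that $r(1+|b|)+|a-a_*|\leq C\eps$ and $b\geq b_*-C\eps$. The
interval is therefore $[1,\infty)$.

Next set
\[
I=\eps^{-2}\Bigl(1+\int_{-C_0-1}^be^{\kappa s^2}ds\Bigr)
\asymp\frac{\eps^{-2}e^{\kappa b^2}}{1+|b|}\asymp\frac1{r^2(1+|b|)} .
\]
Then $1/r\leq CI$, and \eqref{eq:slow} gives
$I'=\eps^{-2}e^{\kappa b^2}r^2+O(\tau^{-5/4}I)$. The first term on the right
lies between two positive constants. Gronwall's inequality yields
$I\asymp\tau$, which proves the assertions about $r$ and $b$ and the bound
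$|m|\leq C\tau^{-1}$.

We have $m'=2\lambda m+cr^2b'$. This is $O(\tau^{-2})$, apart from the
contribution of $\varpi$. That contribution is supported in $[0,1]$ and has
size $O(A_1\eps_1\eps_0^2)=O(A_1\tau^{-4/3})$. The higher derivatives are
estimated by differentiating \eqref{eq:frame}. Finally, the first equation
in \eqref{eq:slow} gives $\int m=n(n-2)\log(r(\sigma_1)/r(\sigma_2))+O(1)$.
The estimates for $r$ and $b$ turn this into \eqref{eq:intm}.
\end{proof}

We first solve the equation on the coil end with $u_N+w$ omitted. Let
$(z,\phi)=\psi(x,v,p,\nabla_xv)$, where $p$ is determined by $(v,\xi^v)$,
and put
\[
\cR_v=E(v,\xi^v)+cr^2\bigl(b+r\ip{Ja}{Uz}+r^2\phi\bigr).
\]

\begin{lemma}[The equation along the cusp]\label{lem:tail}
To each $(w,\varpi,v)\in\cC$ one can assign a function $\hat v$ satisfying
the bounds on $v$ in \eqref{eq:ball}, such that $\hat v=v$ implies
$\cR_v=0$ for $\sigma\geq1$. The assignment is continuous in
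$(w,\varpi,v)$ and the data.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Let $\cP$ act as $\cL$ in degrees $\ell\geq3$, and in degrees $0,1,2$ as
\begin{gather*}
\bigl(\partial^2-n(n-2)\bigr)(\partial^2-1),\qquad
(\partial^2-n^2+1)(\partial^2-1),\\
\bigl(\partial^2-n(n+2)\bigr)(\partial+1)(\partial+\kappa_1m).
\end{gather*}
We claim that
\begin{equation}\label{eq:tail-error}
\cR_v-\cP v=O(A_1\tau^{-4/3}),\qquad
(\cR_v-\cP v)_{(2)}=O(A_1\tau^{-2q}).
\end{equation}
To see this, expand $E(v,\xi^v)$ in $v$, treating $m$ as a given function.

The term of order zero is independent of $x$, by equivariance. By
\eqref{eq:factors}, \eqref{eq:h} and Lemma~\ref{lem:frame}, it equals
$-m+O(A_1\tau^{-4/3})$.

When $m=0$, the linear term is $\cP v$, again by \eqref{eq:factors} and
\eqref{eq:h}. For general $m$, the multiple of $mv_{(2)}$ in the linear term
agrees with that in $\cP v$, by the definition of $\kappa_1$. Each remaining
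term is controlled by $m(v-v_{(2)})$, $m\,\partial v_{(2)}$, $m'v$ or
$m^2v$, with derivatives allowed on each factor. These terms are
$O(\tau^{-9/4}+A_1\tau^{-4/3-q})$, and hence $O(A_1\tau^{-2q})$.

The quadratic remainder is $O(\tau^{-2q})$. Finally,
\[
cr^2\bigl(b+r\ip{Ja}{Uz}+r^2\phi\bigr)=m+cr^3\ip{Ja}{Ux}+O(\tau^{-5/2}),
\]
and the middle term has degree one and size $O(\tau^{-3/2})$. This proves
\eqref{eq:tail-error}.

We now solve $\cP\hat v=-\chi(\cR_v-\cP v)$, extending the right side by
zero. Apart from $\partial+\kappa_1m$, the factors of $\cP$ are translation
invariant and have no imaginary indicial roots. Their inverses on the whole
cylinder have exponentially decaying kernels. They therefore preserve bounds
by fixed powers of $\tau$, uniformly in $d$. In particular,
\[
\hat v-\hat v_{(2)}=O(A_1\tau^{-4/3})=o(1)\,\tau^{-5/4}\qquad(d\to0).
\]
In degree two we are left with
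\[
(\partial+\kappa_1m)\hat v_{(2)}=G,\qquad
G=O(A_1\tau^{-2q})=o(1)\,\tau^{-1-q}.
\]
By \eqref{eq:intm}, homogeneous solutions scale like $\tau^{-q_*}$, up to
arbitrarily small powers of $\tau_2/\tau_1$. Integrate from $0$ if $q_*>q$,
and from $\infty$ if $q_*<q$. In either case
$\hat v_{(2)}=o(1)\tau^{-q}$ and $\partial\hat v_{(2)}=o(1)\tau^{-1-q}$.
Thus $\hat v$ satisfies \eqref{eq:ball}. Continuity follows from continuous
dependence in \eqref{eq:frame} and dominated convergence.
\end{proof}

Let $\cR$ denote $r^2\cE$ on $\Sigma$, where $r=\eps$ off the coil end. Let
$\cR_f$ denote $\eps^2\cE$ on the original sheet, as a function of the
coordinate $y$ of the planar end.

\begin{proposition}\label{prop:local}
If $A_1$ is large and then $d$ is small, there is a map $\cC\to\cC$, jointly
continuous in its argument and the data, whose fixed points satisfy
\begin{equation}\label{eq:neck-eq}
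\cR=\zeta\cR_f\qquad\text{on }N\setminus\{|y|>R\}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Extend $\eta(y/R)$ by $1$ off the planar end, and set
\[
Q=\eta(y/R)\bigl[\cR-\zeta\cR_f-\chi(\sigma-1)\cR_v-\cL(w+h_\varpi)\bigr].
\]
We show that
\begin{equation}\label{eq:Q}
\|Q\|_Y\leq C\eps_1+CA_1^2\eps_1^2,
\end{equation}
with $C$ independent of $A_1$.

Consider first the planar end, where $\zeta=1$ and $|y|\leq3R$. Let $P(u)$
be $\Delta_g\theta$ for the graph of $u$. If $D^2u_j=O(a_j)$ with $a_j$
bounded, then scaling and Taylor's formula give
\[
P(u_1+u_2)-P(u_1)-P(u_2)=O(a_1a_2|y|^{-2}).
\]
Since $\|w\|_XR^{1/2}\leq CA_1d\leq1$, we have
$D^2(\Gamma_R+w)=O(|y|^{2-n})$. Also $D^2\tilde f=O(\eps|y|)$ and
$P(\Gamma_R)=0$. Therefore
\[
P(\Gamma_R+w+\tilde f)-P(\tilde f)-\cL w
=O\bigl(\eps|y|^{1-n}+\|w\|_X^2|y|^{3-2n}\bigr).
\]
The height corresponding to a potential $u$ is
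$b_*+\eps\ip{Ja_*}{U_*(y+iDu)}+\eps^2(y\cdot Du-2u)$. So the terms
$c\eps^2\varphi$ in $\cR$ and $\cR_f$ differ by
\[
O\bigl(\eps^3|y|^{3-n}+\eps^4|y|^{4-n}\log R\bigr)=O(\eps|y|^{1-n}).
\]
As $\eps|y|^{1-n}\leq C\eps_1|y|^{1/2-n}$, this gives \eqref{eq:Q} on this
region.

On a fixed compact part of $N$, we have $\zeta\tilde f=O(\eps)$, while $v$,
$m$ and $cr^2\varphi$ are $O(\eps^2)$. The remaining terms in $Q$ are
quadratic in $(w,\varpi)$.

For $\sigma\geq2$, we have $\cL h_\varpi=0$, and $\cR$ differs from $\cR_v$
only through the presence of $u_N+w$. Since $v$ and $\xi^v$ are
$O(\tau^{-1})$ and $E(u_N,0)=0$,
\begin{equation}\label{eq:Q-coil}
Q=E(u_N+w,0)-\cL w+O(\tau^{-1}e^{-\delta\sigma})
=O\bigl(\|w\|_X^2e^{-2\delta\sigma}+\tau^{-1}e^{-\delta\sigma}\bigr).
\end{equation}
This completes the proof of \eqref{eq:Q}.

Define $(\hat w,\hat\varpi)$ by applying the right inverse of
Lemma~\ref{lem:neck} to $-Q$. For $A_1$ large and $d$ small,
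$(w,\varpi,v)\mapsto(\hat w,\hat\varpi,\hat v)$ maps $\cC$ to itself. At a
fixed point $\chi(\sigma-1)\cR_v=0$ and $\cL(w+h_\varpi)=-Q$, which gives
\eqref{eq:neck-eq}.

For continuity, note that under our H\"older bounds locally uniform
convergence of the unknowns and the data implies convergence of $Q$ in
$C^{0,1/4}_{\mathrm{loc}}$. For fixed $d$, the support of $Q$ is bounded on
the planar end, and $e^{\delta\sigma}Q\to0$ uniformly on the coil end by
\eqref{eq:Q-coil}. Hence $Q$ converges in the space $Y$ with exponent $1/4$,
on which the right inverse is bounded.
\end{proof}

We return to the original units and record the effect of the cusp on the
sheet. Where $\zeta=1$, the Legendrian $\Sigma$ is the image under $k_*$ of
the graph of $f+W$, with $W(y)=\eps^2(\Gamma_R+w)(y/\eps)$. By
\eqref{eq:Gamma} and \eqref{eq:ball},
\[
W=td^4\,\Gamma_0(y/d)+O\bigl(d^4(R^{-2}+A_1d)\bigr)
\qquad\text{for }d/2\leq|y|\leq2d .
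\]
Write $\cE[u]$ for $\cE$ on $k_*(\operatorname{graph}u)$, and define the
\emph{defect}
\[
\mathcal D=\bigl(1-\eta(2y/d)\bigr)\bigl(\cE[f+\eta(y/d)W]-\cE[f]\bigr).
\]
It is supported in $d/2\leq|y|\leq2d$. By \eqref{eq:data}, the second factor
equals $\Delta^2(\eta(y/d)W)+O(d)$ there. Thus, uniformly on $\cC$ and in
the rescaled $C^{0,1/2}$ norm,
\begin{equation}\label{eq:defect}
\mathcal D=t\,\Theta(y/d)+o(1),\qquad
\Theta=\Delta^2(\eta\Gamma_0)\big|_{\R^n\setminus\{0\}},\qquad
\int_{\R^n}\Theta=n|\Sph| .
\end{equation}
The function $\Theta$ is smooth and supported in $1\leq|y|\leq2$. Its
integral cancels the mass of $\Delta^2\Gamma_0$ at the origin. If
\eqref{eq:neck-eq} holds, then $\mathcal D=0$ on $B_d$.

\subsection{Balancing the error with many cusps}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose the Legendrian lift of $F_0$ so low that $\rho:=-\cE\geq1$ on $M$.
Norms, distances and integrals on $M$ refer to the metric of $F_0$. A
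Legendrian neighbourhood chart assigns to each small function $u$ on $M$ a
Legendrian $F_u$, on which
\[
\cE(u)=-\rho+Lu+Q_M(u).
\]
Here $L$ is $\Delta^2$ plus lower order terms, and $Q_M$ vanishes to second
order. By G\aa rding's inequality, $L+A_0$ is invertible for some constant
$A_0>0$. Put
\[
\|u\|_*=\|u\|_{C^{3,1/2}}+d\|u\|_{C^{4,1/2}},\qquad
\|G\|_{**}=\|G\|_{C^{-1/2}}+d\|G\|_{C^{0,1/2}} .
\]
The space $C^{-1/2}$ consists of sums of $C^{0,1/2}$ functions and
divergences of $C^{0,1/2}$ vector fields. An equivalent norm on it is
$\sup_{0<s\leq1}s^{1/4}\|e^{s\Delta}G\|_\infty$. Uniformly in $d$, and for
small $\|u\|_*$,
\begin{equation}\label{eq:global-est}
\|(L+A_0)^{-1}G\|_*\leq C\|G\|_{**},\qquad
\|Q_M(u)\|_{**}\leq C\|u\|_*^2 .
\end{equation}
The first estimate is Schauder theory. For the second, the fourth
derivatives of $u$ enter $Q_M$ linearly, with coefficients that depend on the
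$2$-jet of $u$ and vanish at $u=0$. Hence $Q_M$ is a divergence plus a
remainder, both quadratic in the $3$-jet of $u$. This bounds its $C^{-1/2}$
norm, and its $C^{0,1/2}$ norm is at most
$C\|u\|_{C^{3,1/2}}\|u\|_{C^{4,1/2}}$.

Let $Z=\{p_i\}$ be a maximal $10d$-separated subset of $M$, with Voronoi
cells $V_i$. Then $B_{5d}(p_i)\subset V_i\subset\overline B_{10d}(p_i)$.
Suppose $\|u\|_*\leq\varsigma$, where $\varsigma$ is small and
$A_0\varsigma\leq1/2$. Let $k_i$ be the isometry taking the origin and
$\R^n$ to $F_u(p_i)$ and the tangent plane there. We make it continuous in
$u$ by applying the Gram--Schmidt process to a fixed basis of $T_{p_i}M$.
Near $p_i$, the immersion $F_u$ is $k_i(\operatorname{graph}f_i)$, and the
coordinate ball $|y|\leq3d$ lies in $V_i$.

Regard $\Theta_i=\Theta(y/d)$ as a function on $M$, and define $t_i$ by
\begin{equation}\label{eq:flux}
t_i\int_M\Theta_i=\int_{V_i}(\rho+A_0u).
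\end{equation}
By \eqref{eq:defect},
$\int_M\Theta_i=\bigl(n|\Sph|+O(\varsigma+d)\bigr)d^n$. The right side of
\eqref{eq:flux} is also positive and comparable to $d^n$. Thus
$(t_i,k_i,f_i)$ are data as in Section~\ref{subsec:cusp}, with $C_0$
independent of $i$, $u$, $d$ and small $\varsigma$.

Given an element of $\cC$ for each $i$, let $\mathcal D_i$ be the
corresponding defect, and set
\[
\hat u=(L+A_0)^{-1}\Bigl(\rho+A_0u-\sum_i\mathcal D_i-Q_M(u)\Bigr).
\]
The function $G=\rho+A_0u-\sum_it_i\Theta_i$ is bounded and has mean zero on
every cell. The gradient estimate for the heat kernel gives
$|e^{s\Delta}G|\leq C\min(1,ds^{-1/2})$, so $\|G\|_{C^{-1/2}}\leq Cd^{1/2}$.
Also $\|G\|_{C^{0,1/2}}\leq Cd^{-1/2}$. The defects have disjoint supports,
so \eqref{eq:defect} and \eqref{eq:global-est} yield
\begin{equation}\label{eq:uhat}
\|\hat u\|_*\leq o(1)+C\|u\|_*^2\qquad(d\to0).
\end{equation}
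Fix $\varsigma$ with $C\varsigma\leq1/2$. For small $d$ we then have
$\|\hat u\|_*\leq\varsigma$.

Together with the maps of Proposition~\ref{prop:local}, this defines a
self-map of
\[
\{\|u\|_*\leq\varsigma\}\times\prod_{p_i\in Z}\cC .
\]
This set is convex and compact for locally uniform convergence. The map is
continuous, because such convergence implies convergence in
$C^{4,1/4}_{\mathrm{loc}}$ on this set. The Schauder--Tychonoff theorem gives
a fixed point. It satisfies \eqref{eq:neck-eq} for each $i$, and
\begin{equation}\label{eq:global}
\cE(u)+\sum_i\mathcal D_i=0 .
\end{equation}
By \eqref{eq:uhat}, $\|u\|_*\to0$ as $d\to0$.

Define a Legendrian immersion of $M\setminus Z$ as follows. Outside the
coordinate balls, use $F_u$. On $d\leq|y|\leq3d$, use the image under $k_i$
of the graph of $f_i+\eta(y/d)W_i$. On $0<|y|\leq d$, use $\Sigma_i$. Here
we identify $N\setminus\{|y|>R\}$ radially with the punctured ball, keeping
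the graph coordinate for $|y|\geq\eps_1$ and setting $y=e^{-\sigma}x$ for
large $\sigma$.

On the first two regions, $\cE=0$ is exactly \eqref{eq:global}. On $B_d$ we
have $\mathcal D_i=0$, so \eqref{eq:global} gives $\cR_{f_i}=0$ there. Then
\eqref{eq:neck-eq} gives $\cE=0$ on the third region. The immersion is
locally the graph of a $C^{4,1/2}$ solution of a quasilinear elliptic
equation, so it is smooth after a $C^1$-small reparametrization. Its
projection $F$ to $\C^n$ is a self-shrinker by \eqref{eq:shrinker}.

Along each coil end, the function $u$ and the control $\xi$ in
\eqref{eq:ansatz} tend to zero with their derivatives. This gives
\eqref{eq:cusp}. Lemma~\ref{lem:frame} gives \eqref{eq:rates}, since
$\varphi=b+O(r)$. By \eqref{eq:slow}, the centre $a(\sigma)$ converges, so
$F$ extends continuously to $p_i$. The metric is comparable to
$r^2(d\sigma^2+g_{\Sph})$. As $\int r\,d\sigma=\infty$ and
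$\int r^n\,d\sigma<\infty$ for $n\geq3$, it is complete and has finite
volume. This proves (ii).

On the coordinate balls, $F$ differs from the projection of $F_u$ by at most
$Cd$. For $\eps_1\leq|y|\leq3d$, their differentials differ by at most
$C(\eps/|y|)^{n-2}=o(1)$. The balls $|y|\leq\eps_1$ have total volume
$O((\eps_1/d)^n)=o(1)$. Letting $d\to0$ proves (i).
\end{proof}

\section{Weak solutions and topological types}\label{sec:consequences}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
Let $M_\sigma$ be $M$ with each cusp cut off at the parameter $\sigma$. By
\eqref{eq:cusp}, each boundary sphere has volume $O(r^{n-1})$, and
$|\nabla_g\theta|=O(r^{-1})$ on it. Since
$\ip H{JDh}=\ip{\nabla_g\theta}{\nabla_gh}$, two integrations by parts give
\[
\int_{M_\sigma}\divg_g(JDh)\,dV_g
=\int_{M_\sigma}h\,\Delta_g\theta\,dV_g+O(r^{n-2}).
\]
By \eqref{eq:rates}, the error tends to zero and $\varphi\in L^2$. This
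proves \eqref{eq:weak}.

As in \cite[Proposition 1]{CW2}, integrate
$\Delta_g(\frac12|F|^2)=n-\ip{\nabla_g\theta}{\nabla_g\varphi}$ by parts.
The boundary terms on $M_\sigma$ are $O((1+|\varphi|)r^{n-2})$, which tends
to zero. Hence
\[
n\operatorname{Vol}(F)=c\int_M\varphi^2\,dV_g .
\]
Since $\divg_g(JH)=c\varphi$, this is the stated volume identity at $t=0$.
Scaling gives it at all other times. The family $(1-4ct)^{1/4}F$ has the
normal velocity required by \eqref{eq:flow}. The vector field $F^\top$ is
bounded on the complete manifold $M\setminus Z$, so its flow exists for all
time and removes the tangential velocity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:topology}]
Let $F$ be a self-shrinker with cusps. On $M\setminus Z$, the complexified
differential of $F$ is an isomorphism $TM\otimes\C\to\C^n$. By
\eqref{eq:cusp}, its restriction to a small coordinate sphere about a cusp
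is, up to a constant invertible matrix, uniformly close to
\[
x\longmapsto(I-xx^T)-i\,xx^T .
\]
Replacing $-i$ by $e^{-is}$, $0\leq s\leq\pi/2$, deforms this map to the
identity in $GL(n,\C)$. The trivialization therefore extends over the balls
bounded by these spheres.

Conversely, suppose $TM\otimes\C$ is trivial. The Gromov--Lees theorem, in
its $C^0$-dense form for Legendrian immersions \cite{Gromov,Lees,EM}, states
that every continuous map $M\to\C^n$ is then a uniform limit of exact
Lagrangian immersions. Theorem~\ref{thm:main} gives existence and density.

Closed orientable three-manifolds are parallelizable. For $n\geq4$, a
finitely presented group is the fundamental group of a closed hypersurface
in $\R^{n+1}$, namely the boundary of a regular neighbourhood of a
presentation complex. The complexified tangent bundle of this hypersurface
is stably trivial. It is trivial because complex bundles of rank $n$ over an
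$n$-manifold are in the stable range.
\end{proof}

\end{document}
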